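# A short proof of the topological speedup theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ash's theorem, in the final form given by Ash and Ormes, characterizes when one minimal Cantor system is a speedup of another. We give a short, self-contained proof. The known proofs construct the speedup from a refining sequence of Kakutani–Rokhlin partitions. We instead use small conjugacies to push the set where a homeomorphism fails to be a speedup through a sequence of disjoint clopen sets, so that it disappears in the limit. We also show that the dimension group condition in the 2016 version of the theorem is not sufficient, so the later change to that condition was necessary.

## 1. Introduction

Let $(X,T)$ and $(Y,S)$ be minimal homeomorphisms of Cantor spaces. Call a map $f$ between subsets of $X$ **forward** if
$$f(x)\in\{T^nx:n\ge 1\}$$
for every $x$ in its domain. The system $(Y,S)$ is a **speedup** of $(X,T)$ if $S$ is conjugate to a forward homeomorphism of $X$.

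Let $M(T)$ be the set of $T$-invariant Borel probability measures, and put
$$G_T=C(X,\mathbb Z)\Big/\Big\{u:\int u\,d\mu=0\text{ for all }\mu\in M(T)\Big\}.$$
This is $K^0(X,T)$ modulo infinitesimals. Write $[u]$ for the class of $u$, and $[A]=[1_A]$ for a clopen set $A$. The positive cone $G_T^+$ consists of the classes of nonnegative functions, and the order unit is $[X]$.

A **morphism** $\varphi:G_S\to G_T$ is a positive homomorphism with $\varphi[Y]=[X]$. It is **exhaustive** if, whenever $b\ge0$ and $0\le a\le\varphi(b)$, there is $b'$ with $0\le b'\le b$ and $\varphi(b')=a$. Taking for $b$ the multiples of $[Y]$ shows that an exhaustive morphism maps $G_S^+$ onto $G_T^+$, and hence is surjective.

Consider the following conditions.

- **(1)** $(Y,S)$ is a speedup of $(X,T)$.
- **(2)** There is a surjective morphism $\varphi:G_S\to G_T$ with $\varphi(G_S^+)=G_T^+$.
- **(2′)** There is an exhaustive morphism $\varphi:G_S\to G_T$.
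- **(3)** There is a homeomorphism $F:X\to Y$ with $F_*M(T)\subseteq M(S)$. (The map $F_*$ is automatically injective.)

**Theorem A.** *Conditions* (1), (2′) *and* (3) *are equivalent. In particular, each implies* (2).

**Theorem B.** *There are minimal Cantor systems that satisfy* (2) *but none of* (1), (2′), (3).

### Previous results

Ash [A] stated in 2016 that (1), (2) and (3) are equivalent. This was meant as a topological analogue of the Arnoux–Ornstein–Weiss theorem [AOW] and a one-sided analogue of the Giordano–Putnam–Skau orbit equivalence theorem [GPS]. Ash and Ormes [AO, Main Theorem 1] later replaced (2) by (2′) and proved Theorem A. They define exhaustiveness with strict inequalities, which is equivalent.

By Theorem B, **the 2016 statement is false as printed**: the implications (2)⇒(1) and (2)⇒(3) fail. We prove all its other implications, and the corrected theorem in full.

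The main difficulty is to construct the speedup. Ash copies a refining sequence of Kakutani–Rokhlin partitions from $Y$ into $X$. He exchanges pieces of levels so that the bases and tops shrink to marked points $x_0$ and $T^{-1}x_0$, and he refines alternately in the two spaces. Finally he extends the map over the exceptional point and recovers the conjugacy from the partitions. Ash and Ormes also work with refining tower partitions and marked points. I know of no other proof. Melleray [M] applies the theorem, and Johnson and McClendon [JM] obtain partial analogues for $\mathbb Z^d$-actions, again using towers.

### What is new

The main contribution is Section 3, which replaces that construction by one explicit formula and one short induction. It needs no refining towers, exchanges of levels, marked points or extension over an exceptional point. The key is to keep a homeomorphism of the whole space at every stage, and to make the successive error sets *disjoint* rather than nested.

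The whole proof of Theorem A is self-contained. It uses no result of [A], [AO] or [GW], no orbit equivalence theorem and no structure theory of dimension groups.

The supporting steps adapt known ideas. Corollary 2(a) and Lemma 3 are the forward versions, due to Ash, of [GW, Lemma 2.5 and Proposition 2.6]. We obtain the first by a greedy exhaustion in the style of Hopf, and the second by the Glasner–Weiss argument. The formula in Lemma 4 is the familiar one from Halmos's conjugacy lemma. Section 4 is a standard back-and-forth argument, as in [K] and [M].

Ash and Ormes [AO, §3.3] exhibit a morphism that is as in (2) but is not exhaustive. For Theorem B we take a variant of their example and also rule out every other morphism.

### Conventions

We use the following elementary consequences of minimality. There are no periodic points. Every forward orbit enters a given nonempty open set within a bounded time. Hence every invariant probability measure has full support.

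## 2. Forward maps between clopen sets

A forward homeomorphism $f:A\to B$ between clopen sets preserves every $\mu\in M(T)$. Indeed, the closed sets $\{x\in A:f(x)=T^nx\}$, $n\ge1$, partition $A$, their images partition $B$, and $f$ preserves $\mu$ on each of them. In particular $[A]=[B]$. This section proves the converse.

**Lemma 1.** *Let $u,v\in C(X,\mathbb Z)$ be nonnegative, with $\int u\,d\mu<\int v\,d\mu$ for all $\mu\in M(T)$. Then there are nonnegative $u_1,\dots,u_N\in C(X,\mathbb Z)$ with*
$$\sum_{n=1}^N u_n=u,\qquad \sum_{n=1}^N u_n\circ T^{-n}\le v .$$

*Proof.* At step $n$, move as much as possible of what remains of $u$ forward by $T^n$. That is, for $n\ge1$ define
$$u_n=\min\Big\{u-\sum_{k<n}u_k,\ \ \Big(v-\sum_{k<n}u_k\circ T^{-k}\Big)\circ T^n\Big\}.$$
By induction, $u_n\ge0$, $\sum_{k\le n}u_k\le u$ and $\sum_{k\le n}u_k\circ T^{-k}\le v$.

Suppose that $\sum_{k\ge1}u_k(x)<u(x)$ for some $x$. Then at $x$ the minimum is always the second term, so $v(T^nx)=\sum_{k=1}^n u_k(T^{n-k}x)$ for all $n\ge1$. Summing over $n$ gives
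$$\sum_{n=1}^m v(T^nx)=\sum_{j=0}^{m-1}\sum_{k=1}^{m-j}u_k(T^jx)\le\sum_{j=0}^{m-1}u(T^jx).$$
A weak\* limit point $\mu$ of the measures $\frac1m\sum_{j=0}^{m-1}\delta_{T^jx}$ is then invariant and satisfies $\int v\,d\mu\le\int u\,d\mu$, a contradiction.

So the increasing clopen sets $\{\sum_{k\le N}u_k=u\}$ cover $X$. By compactness, one of them equals $X$. ∎

**Corollary 2.**

(a) *If $A,B$ are clopen and $\mu(A)<\mu(B)$ for all $\mu\in M(T)$, there is a forward homeomorphism from $A$ onto a clopen subset of $B$.*

(b) *If $v\in C(X,\mathbb Z)$ is nonnegative and $0\le a\le[v]$, then $a=[w]$ for some $w\in C(X,\mathbb Z)$ with $0\le w\le v$. In particular, if $0\le a\le[A]$, then $a=[A']$ for some clopen $A'\subseteq A$.*

*Proof.* (a) Apply Lemma 1 to $1_A$ and $1_B$, and use $T^n$ on the set $\{u_n=1\}$.

(b) If $a=[v]$, take $w=v$. Otherwise $[v]-a$ is the class of a nonzero nonnegative function, so it has positive integral for every $\mu\in M(T)$. Write $a=[u]$ with $u\ge0$, apply Lemma 1, and take $w=\sum u_n\circ T^{-n}$. ∎

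**Lemma 3.** *If $A,B$ are nonempty clopen sets with $[A]=[B]$, there is a forward homeomorphism from $A$ onto $B$.*

*Proof.* Choose $x\in A$ and $x'=T^kx\in B$ with $k\ge1$. Starting from $A_0=A$ and $B_0=B$, we construct decreasing clopen sets $A_n\ni x$ and $B_n\ni x'$ with $[A_n]=[B_n]$, and forward homeomorphisms
$$f_n:A_n\setminus A_{n+1}\to B_n\setminus B_{n+1}.$$

For even $n$, let $A_{n+1}\subseteq A_n$ be a clopen neighbourhood of $x$ of diameter less than $2^{-n}$. Choose $j$ with $T^jx'\in A_{n+1}$, and a clopen neighbourhood $V\subseteq B_n$ of $x'$ so small that $T^jV\subsetneq A_{n+1}$. For every $\mu\in M(T)$ we have $\mu(V)<\mu(A_{n+1})$, and so
$$\mu(A_n\setminus A_{n+1})<\mu(B_n\setminus V).$$
Corollary 2(a) gives a forward homeomorphism $f_n$ from $A_n\setminus A_{n+1}$ onto a clopen subset of $B_n\setminus V$. Let $B_{n+1}$ be the complement of its image in $B_n$. Then $x'\in B_{n+1}$ and $[A_{n+1}]=[B_{n+1}]$.

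For odd $n$, exchange the roles of the two sides, use $T^{-1}$ in place of $T$, and invert the resulting map.

The diameters of both $A_n$ and $B_n$ tend to $0$. So the maps $f_n$, together with $x\mapsto x'$, form a forward bijection $A\to B$. It is continuous on each clopen set $A_n\setminus A_{n+1}$, and it is continuous at $x$ because it maps $A_n$ onto $B_n$. By compactness it is a homeomorphism. ∎

## 3. Constructing the speedup: (1) ⇔ (3)

With the topology of uniform convergence, $\operatorname{Homeo}(X)$ is a topological group. It has the complete compatible metric
$$D(f,g)=\max_x d(fx,gx)+\max_x d(f^{-1}x,g^{-1}x).$$
Let $H$ be the closed subgroup of homeomorphisms that preserve every $\mu\in M(T)$. It contains all forward homeomorphisms of $X$.

The next lemma says that a small perturbation of a minimal homeomorphism can be achieved by a small conjugacy, except on a clopen set that we are free to prescribe.

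**Lemma 4.** *Let $R\in H$ be minimal and let $U$ be a nonempty clopen set. For every $Q\in H$ close enough to $R$ there is $g_Q\in H$ such that*
$$g_QRg_Q^{-1}=Q\quad\text{on }X\setminus U,$$
*and $g_Q\to\mathrm{id}$ as $Q\to R$.*

*Proof.* Let $E_k$ be the set of points whose $R$-orbit first enters $U$ at time $k\ge0$. By minimality, finitely many of these clopen sets, $E_0=U,E_1,\dots,E_N$, partition $X$. Define
$$g_Q=Q^{-k}R^k\quad\text{on }E_k .$$
As $Q\to R$, each of these finitely many maps $Q^{-k}R^k\in H$ tends to the identity. A clopen set is at positive distance from its complement, so $Q^{-k}R^kE_k=E_k$ for all $k\le N$ once $Q$ is close enough to $R$. Hence $g_Q\in H$, and $g_Q\to\mathrm{id}$.

If $x\in E_k$ with $k\ge1$, then $Rx\in E_{k-1}$, so
$$g_Q(Rx)=Q^{-(k-1)}R^kx=Q(g_Qx).$$
Since $g_Q$ maps $X\setminus U$ onto itself, the lemma follows. ∎

**Proposition 5.** *Every minimal $R\in H$ is conjugate in $H$ to a forward homeomorphism.*

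*Proof.* Fix pairwise disjoint nonempty clopen sets $U_1,U_2,\dots$, and put $U_0=X$. We construct $h_n\in H$, starting with $h_0=\mathrm{id}$, so that the minimal homeomorphisms $R_n=h_nRh_n^{-1}$ satisfy:

- (i) $R_n$ is forward on $X\setminus U_n$;
- (ii) $R_{n+1}=R_n$ on $X\setminus(U_n\cup U_{n+1})$;
- (iii) $D(h_{n+1},h_n)<2^{-n}$.

Condition (i) is vacuous for $n=0$. Suppose $h_n$ has been constructed, and let $\delta>0$. Partition $U_n$ into finitely many nonempty clopen sets $P$ with $\operatorname{diam}R_nP<\delta$. Since $R_n\in H$, we have $[P]=[R_nP]$. Using Lemma 3, replace $R_n$ on each $P$ by a forward homeomorphism $P\to R_nP$.

The result is a homeomorphism $Q$ of $X$ that equals $R_n$ off $U_n$ and is uniformly $\delta$-close to $R_n$. By (i) it is forward everywhere, so $Q\in H$.

Apply Lemma 4 to $R_n$ and $U_{n+1}$. For $\delta$ small enough, $g_Q$ is defined and $h_{n+1}=g_Qh_n$ satisfies (iii). Moreover $R_{n+1}=Q$ off $U_{n+1}$, which gives (ii), and (i) for $n+1$.

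By (iii), $h_n$ converges to some $h\in H$, so $R_n\to hRh^{-1}$. Each $x\in X$ lies in at most one of $U_1,U_2,\dots$. By (ii) the sequence $R_nx$ is therefore eventually constant, and by (i) its eventual value lies in $\{T^kx:k\ge1\}$. Thus $hRh^{-1}$ is forward. ∎

**Proof of (1) ⇔ (3).** A homeomorphism $F:X\to Y$ satisfies $F_*M(T)\subseteq M(S)$ exactly when $F^{-1}SF\in H$. So (3) says that $S$ is conjugate to an element of $H$. Forward homeomorphisms lie in $H$, which gives (1)⇒(3). Proposition 5 gives (3)⇒(1). ∎

## 4. The group condition: (2′) ⇔ (3)

**Proof of (3) ⇒ (2′).** Since $F_*M(T)\subseteq M(S)$, the formula $\varphi[v]=[v\circ F]$ defines a morphism $G_S\to G_T$. Let $b=[v]$ with $v\ge0$, and let $0\le a\le\varphi(b)$. By Corollary 2(b), $a=[w]$ with $0\le w\le v\circ F$. Then $b'=[w\circ F^{-1}]$ satisfies $0\le b'\le b$ and $\varphi(b')=a$. ∎

**Proof of (2′) ⇒ (3).** For clopen sets $A\subseteq X$ and $B\subseteq Y$, write $A\sim B$ if $[A]=\varphi[B]$. Then $X\sim Y$, and every pair $A\sim B$ has the following three properties.

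- *$A$ is empty if and only if $B$ is empty.* If $B=\emptyset$, then $[A]=0$, so $A=\emptyset$. If $B\ne\emptyset$, then some finite number $m$ of $S$-translates of $B$ cover $Y$. So $[Y]\le m[B]$, whence $[X]\le m[A]$ and $A\neq\emptyset$.
- *For each clopen $B'\subseteq B$ there is a clopen $A'\subseteq A$ with $A'\sim B'$.* Apply Corollary 2(b) to $0\le\varphi[B']\le[A]$.
- *For each clopen $A'\subseteq A$ there is a clopen $B'\subseteq B$ with $A'\sim B'$.* Exhaustiveness gives $0\le b'\le[B]$ with $\varphi(b')=[A']$. Apply Corollary 2(b) to $b'$ in the system $(Y,S)$.

In the last two cases we also have $A\setminus A'\sim B\setminus B'$.

Suppose $(A_i)$ and $(B_i)$ are finite partitions of $X$ and $Y$ into nonempty clopen sets, with $A_i\sim B_i$. Given a clopen set $C$ in either space, split each atom in that space along $C$, split its partner accordingly, and discard the empty pairs. This gives a finer pair of partitions of the same kind, in which $C$ is a union of atoms.

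Start from $X\sim Y$ and treat in turn the countably many clopen subsets of $X$ and of $Y$. We get an increasing sequence of isomorphisms between finite Boolean algebras. Its union is an isomorphism $\theta$ from the clopen algebra of $Y$ onto that of $X$, with $[\theta B]=\varphi[B]$. By Stone duality, $\theta B=F^{-1}B$ for a homeomorphism $F:X\to Y$. For every clopen $B\subseteq Y$,
$$[F^{-1}SB]=\varphi[SB]=\varphi[B]=[F^{-1}B].$$
Hence $F_*\mu(SB)=F_*\mu(B)$ for every $\mu\in M(T)$. Clopen sets determine measures, so $F_*\mu\in M(S)$. ∎

This completes the proof of Theorem A.

## 5. Condition (2) is too weak

Only this section uses outside results, namely the following two from [HPS], as stated in [GPS, Theorems 1.12 and 1.13].

- Every countable simple dimension group other than $\mathbb Z$, with a given order unit, is isomorphic as a unital ordered group to $K^0(X,T)$ for some minimal Cantor system.
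- The states of $K^0(X,T)$, that is, its positive unit-preserving homomorphisms to $\mathbb R$, are exactly the integrals against measures in $M(T)$.

Consequently, if the states of such a group separate its elements, then the group is isomorphic to some $G_T$.

**Proof of Theorem B.** Put
$$\Lambda=\mathbb Z+\mathbb Z\sqrt2\subset\mathbb R,\qquad \Gamma=\mathbb Z^2+\mathbb Z(\sqrt2,\sqrt3)\subset\mathbb R^2 .$$
Give $\Lambda$ the usual order and the unit $1$. Give $\Gamma$ the unit $(1,1)$ and the strict order, whose positive cone consists of $0$ and the elements with both coordinates positive.

Both subgroups are dense, the second by Kronecker's theorem. Density gives Riesz interpolation. Both groups are unperforated, and every nonzero positive element is an order unit. So they are simple dimension groups. The coordinate maps are states and separate elements. Hence there are minimal Cantor systems with $G_T\cong\Lambda$ and $G_S\cong\Gamma$.

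*Condition* (2) *holds.* The projection $\pi(s,t)=s$ is a surjective morphism $\Gamma\to\Lambda$. Any preimage of an element $a>0$ becomes positive after adding $(0,n)$ for large $n$. So $\pi(\Gamma^+)=\Lambda^+$.

*The only morphism $\Gamma\to\Lambda$ is $\pi$.* Let $\psi$ be a morphism. Put $\lambda=\psi(1,0)\in\Lambda$ and $\ell(s,t)=\lambda s+(1-\lambda)t$. The homomorphism $\psi-\ell:\Gamma\to\mathbb R$ vanishes on $\mathbb Z^2$. It is bounded on $\Gamma\cap[0,1)^2$, because the elements of that set lie between $-(1,1)$ and $(1,1)$. So it is bounded on $\Gamma$, and therefore zero. It follows that
$$\lambda\sqrt2+(1-\lambda)\sqrt3=\psi(\sqrt2,\sqrt3)\in\Lambda .$$
Since $\sqrt3\notin\mathbb Q(\sqrt2)$, this forces $\lambda=1$. Thus $\psi=\pi$.

*The morphism $\pi$ is not exhaustive.* Take $b=(2-\sqrt2,\,2-\sqrt3)\in\Gamma^+$ and $a=\sqrt2-1$, so that $0<a<\pi(b)$. The preimages of $a$ are the points $(\sqrt2-1,\,\sqrt3+n)$ with $n\in\mathbb Z$. None of them lies between $0$ and $b$, because $\sqrt3-2<0$ and $\sqrt3-1>2-\sqrt3$.

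So (2′) fails, and by Theorem A so do (1) and (3). ∎

The gap in [A] is in the proof of (2)⇒(3). A morphism as in (2) does induce an affine injection $M(T)\to M(S)$, but that injection need not come from a homeomorphism $X\to Y$.

## References

[A] D. D. Ash, *Topological speedups*, arXiv:1605.08446 (2016).

[AO] D. D. Ash and N. S. Ormes, *Topological speedups for minimal Cantor systems*, Israel J. Math. (2024); arXiv:2208.07854.

[AOW] P. Arnoux, D. S. Ornstein and B. Weiss, *Cutting and stacking, interval exchanges and geometric models*, Israel J. Math. 50 (1985), 160–168.

[GPS] T. Giordano, I. F. Putnam and C. F. Skau, *Topological orbit equivalence and C\*-crossed products*, J. Reine Angew. Math. 469 (1995), 51–111.

[GW] E. Glasner and B. Weiss, *Weak orbit equivalence of Cantor minimal systems*, Internat. J. Math. 6 (1995), 559–579.

[HPS] R. H. Herman, I. F. Putnam and C. F. Skau, *Ordered Bratteli diagrams, dimension groups and topological dynamics*, Internat. J. Math. 3 (1992), 827–864.

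[JM] A. S. A. Johnson and D. M. McClendon, *Topological speedups of $\mathbb Z^d$-actions*, arXiv:2103.02012 (2021).

[K] W. Krieger, *On a dimension for a class of homeomorphism groups*, Math. Ann. 252 (1980), 87–95.

[M] J. Melleray, *Dynamical simplices and Fraïssé theory*, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1705.03648.
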